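\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tB}{\widetilde B}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Cohomology of surface cluster varieties]
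{The cohomology of cluster varieties\\ of bordered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F60; Secondary 14C30, 14M35, 57K20}
\keywords{Cluster variety, marked surface, mixed Hodge structure, curious Lefschetz theorem, tagged arc}

\begin{abstract}
We compute all mixed Hodge numbers of the cluster variety of an arbitrary marked surface with nonempty boundary, for coefficients of really full rank (for example, principal coefficients). The surface may have any genus and any number of punctures. The answer is a closed formula in four topological invariants of the surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster variety is an affine variety built from algebraic tori glued by mutations. The problem of computing its cohomology, together with the mixed Hodge structure, was taken up by T.~Lam and D.~Speyer~\cite{ls1}. They proved that a large class of cluster varieties have cohomology of Tate type and satisfy the curious Lefschetz theorem. These results constrain the mixed Hodge numbers without determining them. For acyclic quivers, the numbers can be read off a spectral sequence~\cite{ls2}. For open positroid varieties, P.~Galashin and T.~Lam~\cite{gl} expressed them through link homology.

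Triangulated surfaces~\cite{fg,fst,gsv} supply another basic family of cluster varieties, and here much less has been known. The quiver of a surface is mutation equivalent to an acyclic one only in finite and affine types~\cite[Section~12]{fst}. The best general result is the recent work of J.~Beyer~\cite{beyer}, who counted points over finite fields, with boundary coefficients, for surfaces with at least two marked points on the boundary. A point count sees only alternating sums of Hodge numbers, and in positive genus these sums involve cancellation. We know of no earlier formula for the Betti numbers in positive genus. The related character varieties of closed curves were treated in rank two by T.~Hausel and F.~Rodriguez-Villegas~\cite{hrv}. For wild character varieties with fixed generic formal monodromy, a formula was conjectured in~\cite{hmw}. Our varieties are different from these, since their formal monodromy varies.

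In this paper we solve the problem for all surfaces with nonempty boundary. For coefficients of really full rank, we prove the following:
\begin{itemize}
\item \emph{The cluster variety is smooth, and is an explicit space of rank two local systems up to a torus factor} [Proposition~\ref{pr:model}].
\item \emph{Its cohomology is of Tate type, and all its mixed Hodge numbers are given by a closed formula} [Theorem~\ref{th:main}].
\item \emph{These numbers depend on the surface only through its Euler characteristic and the numbers of punctures, boundary marked points, and even boundary components} [Theorem~\ref{th:main}].
\item \emph{They obey curious Poincar\'e duality even when there is only one marked point on the boundary, a case outside the scope of~\cite{ls1} in positive genus} [Corollary~\ref{cor:dual}].
\end{itemize}
We do not treat closed surfaces, nor torsion in integral cohomology.

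Here is the plan of the proof. We let the number $k$ of marked points on one boundary component vary. The varieties for $k$ and $k-1$ are related by a residue sequence, whose third term is the cohomology $\Lambda$ of a product of very simple spaces. Everything depends on knowing which classes of $\Lambda$ die for a given~$k$. Each puncture contributes a symmetry that changes the tags of the arcs ending there, and each even boundary component contributes a rotation. In any joint eigenspace of these symmetries, the degree of a class of $\Lambda$ determines its weight. This rigidity lets us compute the cohomology for large $k$ from the curious Lefschetz theorem, and then descend to every $k$ by taking residues.

The paper is organized as follows. Section~\ref{sec:background} contains background, and Section~\ref{sec:main} states the main theorem. The geometric model is introduced in Section~\ref{sec:model}, and the symmetries and the residue sequence in Section~\ref{sec:residue}. The proofs are completed in Section~\ref{sec:proofs}.

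\section{Marked surfaces and cluster varieties}\label{sec:background}

\begin{definition}[\emph{Marked surfaces}]
Let $\Sigma$ be a compact connected oriented surface of genus $g$ with boundary components $\partial_1,\dots,\partial_b$, where $b\ge1$. Mark $m_j\ge1$ points on $\partial_j$, and $p\ge 0$ interior points, called \emph{punctures}. We exclude monogons with at most one puncture, and the unpunctured digon and triangle. Call $\partial_j$ \emph{even} or \emph{odd} according to the parity of~$m_j$. Put
\[
r=2g+b-1,\qquad m=m_1+\dots+m_b,\qquad e=\#\{j: m_j\text{ is even}\}.
\]
\end{definition}

An ideal triangulation $T$ of $\Sigma$ has $n=3r+3p+m-3$ arcs and determines a skew-symmetric $n\times n$ signed adjacency matrix~$B(T)$, or equivalently a quiver. Its mutation class depends only on~$\Sigma$. We use two further facts.

\begin{theorem}[{\cite[Lemma~2.13, Theorem~14.3]{fst}}]\label{th:fst}
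There is a triangulation of $\Sigma$ without self-folded triangles. The corank of $B(T)$ is $p+e$.
\end{theorem}

\begin{definition}[\emph{Cluster varieties}]
Let $\tB=(b_{ij})$ be an integer $N\times n$ matrix whose top $n$ rows form a skew-symmetric matrix~$B$. The other rows, and the variables $x_{n+1},\dots,x_N$, are called \emph{frozen}. We say that $\tB$ has \emph{full rank} if its rows span $\QQ^n$, and \emph{really full rank} if they span~$\ZZ^n$. The \emph{cluster variety} $\Acal(\tB)$ is the spectrum of the upper cluster algebra of $\tB$ over $\CC$, with the frozen variables inverted.
\end{definition}

Put $\hat y_j=\prod_i x_i^{b_{ij}}$. In the full rank case, by~\cite[Section~1]{bfz}, the upper cluster algebra equals
\begin{equation}\label{eq:upper}
\CC[x_1^{\pm1},\dots,x_N^{\pm1}]\ \cap\ \bigcap_{j=1}^n
\CC\Bigl[x_i^{\pm1}\ (i\ne j),\ \Bigl(\frac{1+\hat y_j}{x_j}\Bigr)^{\pm1}\Bigr].
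\end{equation}

\begin{lemma}[cf.\ \cite{ls1}]\label{lem:coeff}
Two matrices of really full rank with the same top block define cluster varieties that become isomorphic after multiplication by suitable tori.
\end{lemma}

\begin{proof}
Suppose that a frozen row $l$ is an integer combination of the other rows, with coefficients~$c_i$. Passing to the variables $x_ix_l^{c_i}$ removes $x_l$ from all the~$\hat y_j$. So by~\eqref{eq:upper}, deleting row $l$ removes a factor~$\CC^*$. Apply this to the matrix that contains the frozen rows of both given matrices.
\end{proof}

\begin{definition}[\emph{Weight and excess}]
Cohomology is taken with complex coefficients. The cohomology $H$ of a smooth variety is \emph{of Tate type} if Deligne's splitting has the form $H^i=\bigoplus_{w=0}^i H^{i,(w,w)}$. We write $H(s,w)=H^{s+w,(w,w)}$, and call $w$ the \emph{weight} and $s\ge0$ the \emph{excess}. Both gradings are respected by pullbacks and products. The \emph{mixed Hodge polynomial} is
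\[
P(u,t)=\sum_{s,w}\dim H(s,w)\,u^wt^s .
\]
Thus $P(u,u)$ is the Poincar\'e polynomial. We have $P=1+u$ for $\CC^*$, and $P=1+u^2t$ for~$\SL_2$.
\end{definition}

An arrow of a quiver is \emph{separating} if it lies on no bi-infinite directed path. The class of \emph{Louise} quivers is the smallest mutation invariant class that contains all quivers without arrows and has the following property: if $Q$ has a separating arrow $i\to j$, and $Q\setminus i$, $Q\setminus j$, $Q\setminus\{i,j\}$ are Louise, then so is~$Q$.

Extend $\tB$ to a skew-symmetric $N\times N$ matrix $\widehat B$ by choosing the block indexed by pairs of frozen variables. The associated \emph{GSV form} is $\gamma=\sum_{i<j}\widehat b_{ij}\dlog x_i\wedge\dlog x_j$.

\begin{theorem}[Curious Lefschetz theorem~\cite{ls1}]\label{th:ls}
Suppose that $\tB$ has full rank, that the quiver of $B$ is Louise, and that $N$ is even. Then $\Acal(\tB)$ is smooth, its cohomology $H$ is of Tate type, and every GSV form defines a class in $H(0,2)$. If $\widehat B$ is invertible, then
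\[
\gamma^{N/2-w}\colon H(s,w)\longrightarrow H(s,N-w)
\]
is an isomorphism for all $s$ and all $w\le N/2$.
\end{theorem}

We allow rational entries in the frozen block of~$\widehat B$. This case reduces to that of integer entries by adjoining roots of the frozen variables and then taking Galois invariants.

\section{Mixed Hodge numbers}\label{sec:main}

Define an integer $\nu$ and integers $c_{s,w}\ge 0$ by
\begin{align}
2\nu&=n+p+e=3r+4p+m+e-3,\notag\\
\sum_{s,w}c_{s,w}\,u^wt^s&=(1+u^2t)^r\,(1+u)^e\,(1+u+u^3t)^p .\label{eq:c}
\end{align}
(The number $n+p+e$ is even by Theorem~\ref{th:fst}.) For $j\in\ZZ$, put
\[
\br{j}=\begin{cases}
1+u^2+\dots+u^{2j}&\text{if } j\ge0,\\
0&\text{if } j=-1,\\
t^{-1}\,(u^{-2}+u^{-4}+\dots+u^{2j+2})&\text{if } j\le-2.
\end{cases}
\]
The following is our main result. It is proved in Section~\ref{sec:proofs}.

\begin{theorem}\label{th:main}
Let $\Sigma$ be a marked surface with nonempty boundary. Let $\tB$ be an $N\times n$ matrix of really full rank whose top block is the signed adjacency matrix of a triangulation of~$\Sigma$. Then $\Acal(\tB)$ is smooth, its cohomology is of Tate type, and its mixed Hodge polynomial is
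\begin{equation}\label{eq:main}
P(u,t)=(1+u)^{N-2\nu}\sum_{s,w}c_{s,w}\,u^wt^s\,\br{\nu-w}.
\end{equation}
\end{theorem}

The exponents of $u$ in $u^w\br{\nu-w}$ are symmetric about~$\nu$. This gives the following.

\begin{corollary}\label{cor:dual}
For every such $\Sigma$ and $\tB$, we have $\dim H(s,w)=\dim H(s,N-w)$.
\end{corollary}

In the examples we omit the factor $(1+u)^{N-2\nu}$.

\begin{example}[\emph{Once-punctured digon}]
Here $\nu=2$, and the sum in~\eqref{eq:main} is
\[
\br2+2u\br1+u^2\br0+u^3t\br{-1}+u^4t\br{-2}=(1+u+u^2)^2 .
\]
This is as expected, since the quiver consists of two isolated vertices.
\end{example}

\begin{example}[\emph{Two surfaces with the same quiver}]
The twice-punctured monogon and the annulus with $m_1=m_2=2$ have the same quiver. Their products~\eqref{eq:c} differ, but in both cases the sum in~\eqref{eq:main} is
\[
1+2u+2u^2+2u^3+2u^4+2u^5+u^6+t\,(u^2+2u^3+u^4).
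\]
\end{example}

\begin{example}[\emph{One-holed torus with one marked point}]
The sum is $\br2+2u^2t\br0+u^4t^2\br{-2}=1+u^2+u^4+3u^2t$. Weight $2$ occurs in degrees $2$ and $3$, so these Betti numbers cannot be recovered from a point count.
\end{example}

\begin{remark}
For $p=0$, the specialization $P(-q,-1)$ is a power of $1-q$ times
\[
(1-q^2)^{r-1}\bigl(1+(-1)^mq^{\,r+m-1}\bigr),
\]
in agreement with the point count in~\cite{beyer}. The three cases in the definition of $\br j$ are those of the cohomology of $\mathcal O(j)$ on~$\PP^1$. The same pattern describes the homology of two-strand torus links~\cite{gnr}.
\end{remark}

\section{Decorated local systems}\label{sec:model}

Our model is a variant of the spaces of V.~Fock and A.~Goncharov~\cite{fg}. It carries \emph{two} vectors at each puncture, one for each of the two tags of~\cite{fst}. Let
\[
D=\{(v,v')\in\CC^2\times\CC^2:\ \eta:=1+\det(v,v')\ne0\}.
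\]
To a point of $D$ we attach the matrix
\begin{equation}\label{eq:M}
M\colon x\longmapsto x+\det(v,x)\,v' .
\end{equation}
It satisfies $Mv=v$, $Mv'=\eta v'$ and $\det M=\eta$. (The space $D$ is familiar from multiplicative quiver varieties~\cite{cbs}.)

Let $\pi$ be the fundamental group of $\Sigma$ with the punctures removed. It is free on $2g$ handle loops, loops around $\partial_2,\dots,\partial_b$, and loops around the punctures.

\begin{definition}[\emph{The variety $\Ycal$}]
A \emph{decorated local system} consists of:
\begin{itemize}
\item matrices in $\GL_2$ for the $2g$ handle loops, and matrices $M_2,\dots,M_b\in\GL_2$;
\item a point $(v,v')\in D$ for each puncture, with monodromy given by~\eqref{eq:M};
\item vectors $v_{j,0},\dots,v_{j,m_j-1}\in\CC^2$ for the consecutive marked points of each $\partial_j$.
\end{itemize}
These data define a representation $\rho\colon\pi\to\GL_2$, and hence a monodromy $M_1$ around~$\partial_1$. Put $v_{j,m_j}=M_jv_{j,0}$. We require that
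\[
\lambda_{j,i}=\det(v_{j,i-1},v_{j,i})\ne0\qquad(1\le j\le b,\ 1\le i\le m_j).
\]
Let $\Ycal$ be the quotient of the set of decorated local systems by~$\SL_2$. The \emph{frozen functions} on $\Ycal$ are the $\lambda_{j,i}$, the functions~$\eta$, and the determinants of the $r$ matrices in the first item.
\end{definition}

Decorated local systems form a principal open subset of an affine space. The basis $(v_{1,0},\,v_{1,1}/\lambda_{1,1})$ identifies this subset with $\Ycal\times\SL_2$. So $\Ycal$ is smooth and affine, with trivial class group.

\begin{definition}[\emph{The slice $\Ycal^\flat$}]
Let $\Ycal^\flat\subset\Ycal$ be obtained by setting all frozen functions equal to $1$, except for the following:
\begin{itemize}
\item the $p$ functions $\eta$;
\item the functions $y_j=\lambda_{j,m_j}$ for the even components $\partial_j$ with $j\ge2$;
\item the function $\lambda=\lambda_{1,m_1}$.
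\end{itemize}
Let $f$ be the number of functions in the first two items.
\end{definition}

Let $S$ be the torus that rescales the $r$ matrices and the boundary vectors, but leaves $v_{j,0}$ unchanged if $j=1$ or $\partial_j$ is even. The frozen functions that we have set to $1$ transform by characters of~$S$, and there are $\dim S$ of them. Their common kernel $\Gamma$ is finite. Indeed, an element of $\Gamma$ multiplies the matrices by signs, fixes all vectors on $\partial_1$ and on the even components, and multiplies the remaining vectors by fourth roots of unity. Hence $\Ycal\cong(\Ycal^\flat\times S)/\Gamma$. In particular $\Ycal^\flat$ is smooth and affine, and
\begin{equation}\label{eq:slice}
H^*(\Ycal)\cong H^*(\Ycal^\flat)^\Gamma\otimes H^*(S).
\end{equation}

\begin{proposition}\label{pr:model}
Let $T$ be a triangulation without self-folded triangles. There are matrices $\tB$ of really full rank and $\tB^\flat$ of full rank, both with top block $B(T)$, such that $\Ycal\cong\Acal(\tB)$ and $\Ycal^\flat\cong\Acal(\tB^\flat)$. Up to constant factors, the frozen variables are the nonconstant frozen functions. The group $\Gamma$ acts by rescaling the initial variables.
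\end{proposition}

This is proved in Section~\ref{sec:charts}. It shows that $\dim\Ycal^\flat=n+f+1$.

\section{Changes of tags and the residue sequence}\label{sec:residue}

We now fix everything except the number of marked points on~$\partial_1$, which we call~$k$. Let $\Sigma_k$ be the resulting surface, and let $d_k=n+f+1$ be computed for~$\Sigma_k$. Thus $d_k=d_{k-1}+1$.

Let $Z$ be the variety of all the data in the definition of $\Ycal^\flat$ other than the vectors on $\partial_1$, taken before the quotient by~$\SL_2$. Then
\[
Z=\SL_2^{2g}\times Z_2\times\dots\times Z_b\times D^p,
\]
where $Z_j$ parametrizes $M_j$ and the vectors on~$\partial_j$.

To describe $Z_j$, drop the index $j$ from the vectors and put $v_{m_j+1}=M_jv_1$. A point of $Z_j$ is the same as a sequence $v_0,\dots,v_{m_j+1}$ with consecutive determinants $1,\dots,1,y_j,1$, where $y_j=1$ if $\partial_j$ is odd. Each of $v_2,\dots,v_{m_j+1}$ ranges over an affine line. So $Z_j$ is $\SL_2\times\CC^{m_j}$ if $\partial_j$ is odd, and $\SL_2\times\CC^{m_j}\times\CC^*$ if it is even. The $\SL_2$ coordinate is the basis $(v_0,v_1)$.

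\begin{definition}[\emph{The symmetries}]
For each puncture, the \emph{change of tags} is the automorphism
\[
(v,v')\longmapsto(v',\,v/\eta)
\]
of the corresponding factor~$D$. It replaces $\eta$ by $\eta^{-1}$ and $M$ by $M/\eta$. For each even $\partial_j$ with $j\ge2$, the \emph{rotation} is the automorphism
\[
(M_j;\,v_0,\dots,v_{m_j-1})\longmapsto(M_j;\,v_1,\dots,v_{m_j-1},\,M_jv_0/y_j)
\]
of~$Z_j$. It replaces $y_j$ by~$y_j^{-1}$. These $f$ automorphisms of $Z$ commute with each other and with~$\Gamma$, and they preserve $M_1$ up to a scalar. They define an action of $W=\ZZ^f$.
\end{definition}

For $J\subset\{1,\dots,f\}$, let $\chi_J$ be the character of $W$ that is $-1$ on the generators in $J$ and $1$ on the others. A \emph{sector} of a $W$-module is one of its generalized eigenspaces. Put $\Lambda=H^*(Z)$.

\begin{lemma}\label{lem:Z}
The algebra $\Lambda$ is of Tate type, with mixed Hodge polynomial
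\begin{equation}\label{eq:Lambda}
(1+u^2t)^r(1+u)^{f-p}(1+u+u^3t)^p .
\end{equation}
The group $\Gamma$ acts trivially on $\Lambda$, and $W$ acts through the characters~$\chi_J$. In the sector $\chi_J$, every class of excess $s$ has weight $2s+|J|$.
\end{lemma}

\begin{proof}
Each of the $r$ factors $\SL_2$ contributes a generator of excess $1$ and weight~$2$. The group $\Gamma$ acts on the $\SL_2$ and $\CC^*$ coordinates by translations and does not move the factors~$D$, so it acts trivially on~$\Lambda$. The rotation multiplies the basis $(v_0,v_1)$ by a matrix depending on a single affine coordinate. It therefore fixes the generator of $H^3(Z_j)$, and it negates $\dlog y_j$.

The variety $D$ is the complement in $\CC^4$ of a smooth hypersurface isomorphic to~$\SL_2$. By the Gysin sequence, $H^*(D)$ has a basis $1$, $\dlog\eta$, $\zeta$, where $\zeta$ has degree $4$ and weight~$3$. This gives~\eqref{eq:Lambda}.

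The change of tags negates $\dlog\eta$. We claim that it also negates~$\zeta$. The open set $\{v\ne0\}$ is an affine bundle over $(\CC^2\setminus0)\times\CC^*$, and its complement is an affine plane of codimension~$2$. The Gysin map of this plane lands in weight~$2$, so $\zeta$ has nonzero restriction to $\{v\neq 0\}$. Up to a scalar, this restriction is $\dlog\eta\cdot v^*\psi$, where $\psi$ generates $H^3(\CC^2\setminus0)$. Restrict further to $\{\eta\ne1\}\cong\SL_2\times(\CC\setminus\{0,1\})$. There the class is still nonzero, and $v^*\psi=v'^*\psi$, because exchanging two columns is a translation in the connected group~$\GL_2$. The claim follows.

So each of the classes $\dlog y_j$, $\dlog\eta$, $\zeta$ is negated by exactly one generator of~$W$, and its weight is one more than twice its excess. A K\"unneth basis element contains at most one such class for each generator. This proves the last assertion.
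\end{proof}

Let $\ell_0\in\PP^1$ be the line spanned by the first basis vector~$e_1$. For $k\ge1$, put
\[
X_k=\bigl\{(z,\ell_1,\dots,\ell_{k-1})\in Z\times(\PP^1)^{k-1}:\ \ell_{i-1}\ne\ell_i\text{ for }1\le i\le k\bigr\},
\]
where $\ell_k=M_1(z)\ell_0$. If $v_{1,0}=e_1$, then the lines $\ell_i$ determine the vectors $v_{1,i}$, because consecutive determinants equal~$1$. The stabilizer of $e_1$ in $\SL_2$ acts simply transitively on the possible lines~$\ell_1$. Therefore
\begin{equation}\label{eq:Xk}
X_k\cong\Ycal^\flat(\Sigma_k)\times\CC .
\end{equation}
The groups $\Gamma$ and $W$ act on $X_k$ through the coordinate~$z$. Put
\[
H_k=H^*(X_k)^\Gamma,\qquad I_k=\ker(\Lambda\to H_k).
\]

\begin{proposition}[Residue sequence]\label{pr:residue}
For $k\ge2$ there is a $W$-equivariant exact sequence of mixed Hodge structures (with Tate twists suppressed)
\begin{equation}\label{eq:residue}
0\to I_k\to\Lambda\to H_k\xrightarrow{\ \Res\ }H_{k-1}\to I_k\to0 .
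\end{equation}
The map $\Res$ is $\Lambda$-linear up to sign. It preserves excess and lowers weight by~$1$. The last map raises both excess and weight by~$1$.
\end{proposition}

\begin{proof}
Dropping the condition $\ell_{k-1}\ne\ell_k$ gives an iterated affine line bundle over~$Z$, with cohomology~$\Lambda$. The complement of $X_k$ in it is the smooth divisor $\ell_{k-1}=\ell_k$, which is~$X_{k-1}$. Take $\Gamma$-invariants in the Gysin sequence of this divisor.
\end{proof}

Sequences of this kind are standard for varieties attached to braids; compare~\cite{gl,mellit}. The work lies in finding the ideals~$I_k$. For $j\in\ZZ$, put
\[
[j]=\begin{cases}
1+u+\dots+u^{j}&\text{if } j\ge0,\\
0&\text{if } j=-1,\\
t^{-1}\,(u^{-1}+u^{-2}+\dots+u^{j+1})&\text{if } j\le-2.
\end{cases}
\]

\begin{theorem}\label{th:Hk}
Let $k\ge1$ and $d_k\ge0$. Then $H_k$ is of Tate type, the ideal $I_k$ is spanned by the classes of weight greater than $d_k/2$, and the mixed Hodge polynomial of $H_k$ is
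\begin{equation}\label{eq:Pk}
P_k=\sum_{s,w}\dim\Lambda(s,w)\,u^wt^s\,[d_k-2w].
\end{equation}
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Cluster charts}\label{sec:charts}

\begin{proof}[Proof of Proposition~\ref{pr:model}]
A decorated local system assigns a vector, $\rho$-equivariantly, to each lift of a marked point to the universal cover of the punctured surface. At a puncture we use the vector~$v$, which is fixed by the local monodromy. For each arc $\gamma$ choose an oriented lift, and let $x_\gamma$ be the determinant of the vectors at its two ends. Another choice changes $x_\gamma$ by a sign and a monomial in the frozen functions.

\emph{Step 1.} For any ideal triangulation $T'$, the open set $\Ycal_{T'}$ on which $x_\gamma\ne0$ for all $\gamma\in T'$ is a torus. Its coordinates are these $x_\gamma$ and the frozen functions.

Indeed, these functions determine the character $\det\rho$, and hence a nonzero determinant along every edge of the lifted triangulation. Conversely, assign arbitrary nonzero values to them. The lifted triangulation is dual to a tree. So, going from triangle to triangle, we find vectors with the prescribed determinants, uniquely up to~$\SL_2$. By uniqueness, the vectors are equivariant for a unique representation $\rho$ with the prescribed determinant. The monodromy at a puncture fixes a vector $v\ne0$, so it has the form~\eqref{eq:M} for a unique~$v'$. This construction is algebraic and inverts the coordinate map.

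\emph{Step 2.} Since $T$ has no self-folded triangles, every $\gamma\in T$ can be flipped. Let $T_\gamma$ be the result and $\gamma'$ the new arc. The Pl\"ucker relation in a lifted quadrilateral reads
\[
x_\gamma x_{\gamma'}=\pm(\text{Laurent monomial not involving }x_\gamma)\cdot(1+\hat y_\gamma).
\]
Here $\hat y_\gamma$ is the cross-ratio of the four lines at the vertices. Up to sign it is a Laurent monomial on~$\Ycal_T$. Its exponents form the columns of a matrix $\tB$ whose top block is $B(T)$, by the definition of signed adjacency.

The map $\hat y\colon\Ycal_T\to(\CC^*)^n$ is surjective with connected fibers. To see this, argue as in Step~1: any nonzero cross-ratios come from an equivariant configuration of lines for a representation $\pi\to\mathrm{PGL}_2$, unique up to conjugation. The monodromy at a puncture has a unique lift to $\GL_2$ that fixes the line there pointwise. What remains is the choice of lifts of the other $r$ generators and of nonzero vectors in the lines, and these choices form a torus.

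Hence $\tB$ has really full rank. By surjectivity, we can rescale the coordinates to remove the signs from all the~$\hat y_\gamma$. The coordinate rings of the charts $\Ycal_T$ and $\Ycal_{T_\gamma}$ are then the $n+1$ rings in~\eqref{eq:upper}.

\emph{Step 3.} The complement of these $n+1$ charts has codimension at least~$2$. (This is a variant of the starfish argument of~\cite{fp}.)

The complement of $\Ycal_T$ is a divisor. Since the class group of $\Ycal$ is trivial, each of its components has an equation. This equation is a unit on $\Ycal_T$, hence a monomial. The frozen functions are units on~$\Ycal$. So the divisors of the $n$ functions $x_\gamma$ generate the free abelian group on the components, and there are at most $n$ components. On the other hand, $\Ycal_{T_\gamma}$ contains the nonempty divisor $1+\hat y_\gamma=0$, on which $x_\gamma$ vanishes and the other coordinates of $\Ycal_T$ do not. This gives $n$ different components. So every component meets one of the charts.

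As $\Ycal$ is smooth and affine, its coordinate ring is~\eqref{eq:upper}, that is, $\Ycal\cong\Acal(\tB)$.

The same argument applies to~$\Ycal^\flat$. Its charts are subtori of the charts above, and $\tB^\flat$ is obtained from $\tB$ by deleting rows. The cross-ratios are $S$-invariant, so $\hat y$ is still surjective and $\tB^\flat$ has full rank. The class group is trivial by~\eqref{eq:Xk}, because $X_k$ is open in an iterated affine line bundle over the factorial variety~$Z$. Finally, $S$ rescales every~$x_\gamma$, and hence so does~$\Gamma$.
\end{proof}

\subsection{An invariant Lefschetz class}

The next lemma is essentially due to G.~Muller~\cite[Section~10]{muller}. We include the short proof in the form we need.

\begin{lemma}\label{lem:louise}
The quiver of a marked surface with $m\ge2$ is Louise.
\end{lemma}

\begin{proof}
Use induction on $(p,r)$, ordered lexicographically. An arrow incident to a source or a sink is separating. In particular, paths are Louise, which settles the case $p=r=0$. Adding isolated vertices preserves the Louise property.

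Let $p>0$. The quiver of a once-punctured digon has no arrows. In all other cases, choose an arc $\alpha$ that bounds a once-punctured digon together with a boundary segment. Put a self-folded triangle inside this digon, and let $\beta$ be its inner arc. Then $\beta$ is joined only to~$\alpha$, so this arrow is separating. Deleting $\alpha$, or $\beta$, or both, corresponds to cutting along these arcs. Apart from isolated vertices, it leaves the quiver of a surface with $p-1$ punctures and at least two boundary marked points.

Let $p=0$ and $r>0$. Choose a nonseparating arc $\beta$ with distinct endpoints. Slide one end of $\beta$ in the positive direction along the boundary, to the next marked point, to get an arc~$\alpha$. Doing the same at the other end gives an arc~$\alpha'$. These arcs are compatible. Together with boundary segments, they bound the two triangles adjacent to~$\beta$. In a triangulation containing them, $\beta$ is a source or a sink, and it is joined to~$\alpha$. Cutting along $\alpha$, or $\beta$, or both, leaves a connected surface with $r$ decreased by one and with $m\geq 2$, and in the last case also a triangle.
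\end{proof}

Let $K$ be a large even integer. By Theorem~\ref{th:fst}, the matrix $B$ of $\Sigma_K$ has corank $f+1$, which is the number of frozen rows of~$\tB^\flat$. In particular $d_K$ is even.

Every skew-symmetric extension $\widehat B$ of $\tB^\flat$ is invertible. Indeed, let $F$ be the block of frozen rows, and suppose that $\widehat B\binom{a}{a'}=0$. Then $Ba=F^{\mathsf T}a'$, so $a'$ is orthogonal to $F(\ker B)$. Since $\tB^\flat$ has full rank, $F$ is injective on $\ker B$, and so $F(\ker B)=\CC^{f+1}$. Thus $a'=0$. Then $\tB^\flat a=0$, and $a=0$.

So Theorem~\ref{th:ls} applies to every GSV form on $\Ycal^\flat(\Sigma_K)$. These forms are $\Gamma$-invariant, so the conclusion holds for~$H_K$. In particular $H_K$ is of Tate type. By~\eqref{eq:residue}, so is $H_k$ for every~$k\ge 1$.

\begin{lemma}\label{lem:omega}
For large even $K$, the trivial sector of $H_K$ contains classes $\alpha\in H_K(0,1)$ and $\omega\in H_K(0,2)$ such that $\Res\alpha$ is a nonzero constant and $\omega$ is the class of a GSV form.
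\end{lemma}

\begin{proof}
Let $Y=\Lambda(0,1)$, the sum of the $f$ characters $\chi_J$ with $|J|=1$. Then $\Lambda(0,2)=\bigwedge^2Y$. By~\eqref{eq:residue}, the composition factors of $H_K(0,1)$ occur among those of $Y\oplus\CC$, with at most the same multiplicities. Likewise, those of $H_K(0,2)$ occur among those of $\bigwedge^2Y\oplus Y\oplus\CC$. Here $\CC$ is the trivial module.

Let $Y'$ be the span of the logarithmic differentials of the $f+1$ frozen variables, and let $\gamma$ be a GSV form. Restriction to the initial cluster torus shows that $Y'$ embeds in $H_K(0,1)$, and that $\bigwedge^2Y'\oplus\CC\gamma$ embeds in $H_K(0,2)$. The dimensions agree with the upper bounds just found, so both embeddings are isomorphisms and all the listed factors occur.

The trivial sector of $Y'$ is therefore a line outside $Y=\ker\Res$. Take $\alpha$ to span it. The submodule $\bigwedge^2Y'$ has no trivial composition factor. So the trivial sector of $H_K(0,2)$ is a line complementary to it, and contains a class $\omega=\gamma+\tau$ with $\tau\in\bigwedge^2Y'$. This is again the class of a GSV form.

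The coefficients of $\tau$ are rational. Indeed, the trivial sector is defined over $\QQ$ in the weight-graded cohomology, and restriction to the torus respects the rational structure.
\end{proof}

Multiplication by $\alpha$ or $\omega$ preserves every sector. Hence the curious Lefschetz theorem for $\omega$ holds in each sector of $H_K$ separately.

\subsection{Many marked points}

Fix a sector $\chi_J$ and put $w_s=2s+|J|$. Let $a_s$ and $i_k(s)$ be the dimensions of the parts of excess $s$ of $\Lambda$ and $I_k$ in this sector. By Lemma~\ref{lem:Z}, these parts have weight~$w_s$. Let $h_k(s,w)$ be the dimension of this sector of $H_k(s,w)$. Then~\eqref{eq:residue} gives
\[
h_k(s,w)=h_{k-1}(s,w-1)+\bigl(a_s-i_k(s)\bigr)\,\delta_{w,\,w_s}-i_k(s+1)\,\delta_{w,\,w_s+2}.
\]
For $w\le k-2$, we can iterate this until the weight becomes negative. We obtain
\begin{equation}\label{eq:low}
h_k(s,w_s+j)=\begin{cases}
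0&\text{if } j<0,\\
a_s-i_{k-j}(s)&\text{if } j=0,1,\\
a_s-i_{k-j}(s)-i_{k-j+2}(s+1)&\text{if } j\ge2,
\end{cases}
\end{equation}
provided that $w_s+j\le k-2$. By the same iteration, sectors other than the $\chi_J$ vanish in weights at most $k-2$.

\begin{lemma}\label{lem:stable}
There is a $k_0\ge2$ such that $I_k=0$ for all $k\ge k_0$.
\end{lemma}

\begin{proof}
In each sector we show by induction on $s$ that $i_k(s)=0$ for large~$k$. The last map in~\eqref{eq:residue} raises excess, so $i_k(0)=0$. Assume the claim for~$s$, let $K$ be large and even, and let $j\in\{0,1\}$. Multiplication by $\omega$ is injective in weights below $d_K/2$. So~\eqref{eq:low} gives
\[
a_s=h_K(s,w_s+j)\le h_K(s,w_s+j+2)=a_s-i_{K-j}(s+1).
\]
Hence $i_K(s+1)=i_{K-1}(s+1)=0$. As $\Lambda$ is finite-dimensional, the lemma follows.
\end{proof}

Now fix an even $K$ so large that $d_K/2\le K-k_0$, and that all weights of $\Lambda$ are less than $d_K/2$. This is possible because $d_K-K$ is constant. Formula~\eqref{eq:low} computes $H_K$ in weights up to $d_K/2$, and the curious Lefschetz theorem gives the rest:
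\begin{equation}\label{eq:stable}
h_K(s,w)=\begin{cases}a_s&\text{if } w_s\le w\le d_K-w_s,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
All other sectors vanish. In particular, \eqref{eq:Pk} holds for $k=K$.

Put $\theta_{2i}=\omega^i$ and $\theta_{2i+1}=\alpha\omega^i$. Thus $\theta_j$ has excess $0$ and weight~$j$, and lies in the trivial sector.

\begin{lemma}\label{lem:theta}
Let $0\ne\psi\in\Lambda(s,w)$ lie in a single sector. Then $\psi\theta_j\ne0$ in $H_K$ if and only if $j\le d_K-2w$.
\end{lemma}

\begin{proof}
We have $w=w_s$. If $j>d_K-2w$, then the product vanishes by~\eqref{eq:stable}.

For the converse, note that $\psi\ne0$ in $H_K$, since $I_K=0$. Also $\psi\alpha\ne0$, since its residue is a nonzero multiple of $\psi$ and $I_{K-1}=0$. Apply the curious Lefschetz theorem to these two classes. It gives $\psi\omega^i\ne0$ for $i\le d_K/2-w$, and $\psi\alpha\omega^i\ne0$ for $i\le d_K/2-w-1$.
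\end{proof}

\subsection{Descent}

\begin{proof}[Proof of Theorem~\ref{th:Hk}]
We may take $K\ge k$. Put $j=K-k$, and let $\psi$ be as in Lemma~\ref{lem:theta}.

The kernel of each residue map is the image of~$\Lambda$. In the sector of $\psi$ and in excess~$s$, this image is concentrated in weight~$w$, by Lemma~\ref{lem:Z}. The class $\psi\theta_j$ has weight $w+j$, and its first $j-1$ iterated residues also have weight greater than~$w$. Therefore
\[
\psi\theta_j=0\ \text{ in }H_K\quad\Longleftrightarrow\quad\Res^j(\psi\theta_j)=0\ \text{ in }H_k .
\]
First take $\psi=1$. Since $d_K-j=d_k\ge0$, Lemma~\ref{lem:theta} shows that $\Res^j\theta_j$ is a nonzero element of $H^0(X_k)$. As $X_k$ is connected, it is a nonzero constant. For general $\psi$, the class $\Res^j(\psi\theta_j)$ is then a nonzero multiple of the image of $\psi$ in~$H_k$. By Lemma~\ref{lem:theta}, this image vanishes if and only if $j>d_K-2w$, that is, $2w>d_k$. Since $I_k$ is bigraded and $W$-stable, this determines it.

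It remains to compute~$P_k$. By~\eqref{eq:residue} and the description of $I_l$, for $k<l\le K$ we have
\[
P_l-uP_{l-1}=\sum_{2w\le d_l}\dim\Lambda(s,w)\,u^wt^s-t^{-1}\sum_{2w>d_l}\dim\Lambda(s,w)\,u^wt^s .
\]
The right-hand side of~\eqref{eq:Pk} satisfies the same recursion, because $[i]-u[i-1]$ equals $1$ for $i\ge0$ and $-t^{-1}$ for $i<0$. Since~\eqref{eq:Pk} holds for~$K$, it holds for~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper cluster algebra and the property of really full rank are invariant under mutation. So we may assume that the triangulation has no self-folded triangles. By Lemma~\ref{lem:coeff} and Proposition~\ref{pr:model}, the variety $\Acal(\tB)$ agrees with $\Ycal$ up to torus factors, and hence is smooth. Put $k=m_1$. By \eqref{eq:slice}, \eqref{eq:Xk} and Theorem~\ref{th:Hk}, its cohomology is of Tate type, and
\[
P=(1+u)^{N-d_k}P_k .
\]

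If $k$ is odd, then $f=p+e$ and $d_k=2\nu+1$. The products~\eqref{eq:Lambda} and~\eqref{eq:c} coincide, and $[2j+1]=(1+u)\br j$ for all $j\in\ZZ$. This gives~\eqref{eq:main}.

If $k$ is even, then $f=p+e-1$ and $d_k=2\nu$. Now~\eqref{eq:c} is $1+u$ times~\eqref{eq:Lambda}, and $[2j]=\br j+u\br{j-1}$ for all $j\in\ZZ$. This again gives~\eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfz} A.~Berenstein, S.~Fomin and A.~Zelevinsky, Cluster algebras III: Upper bounds and double Bruhat cells, \emph{Duke Math. J.} \textbf{126} (2005), 1--52.

\bibitem{beyer} J.~Beyer, Point counts of cluster varieties of marked surfaces over finite fields, arXiv:2608.22208.

\bibitem{cbs} W.~Crawley-Boevey and P.~Shaw, Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem, \emph{Adv. Math.} \textbf{201} (2006), 180--208.

\bibitem{fg} V.~Fock and A.~Goncharov, Moduli spaces of local systems and higher Teichm\"uller theory, \emph{Publ. Math. IH\'ES} \textbf{103} (2006), 1--211.

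\bibitem{fp} S.~Fomin and P.~Pylyavskyy, Tensor diagrams and cluster algebras, \emph{Adv. Math.} \textbf{300} (2016), 717--787.

\bibitem{fst} S.~Fomin, M.~Shapiro and D.~Thurston, Cluster algebras and triangulated surfaces. Part I: Cluster complexes, \emph{Acta Math.} \textbf{201} (2008), 83--146.

\bibitem{gl} P.~Galashin and T.~Lam, Positroids, knots, and $q,t$-Catalan numbers, \emph{Duke Math. J.} \textbf{173} (2024).

\bibitem{gsv} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, Cluster algebras and Weil--Petersson forms, \emph{Duke Math. J.} \textbf{127} (2005), 291--311.

\bibitem{gnr} E.~Gorsky, A.~Negu\c{t} and J.~Rasmussen, Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology, \emph{Adv. Math.} \textbf{378} (2021), 107542.

\bibitem{hmw} T.~Hausel, M.~Mereb and M.~L.~Wong, Arithmetic and representation theory of wild character varieties, \emph{J. Eur. Math. Soc.} \textbf{21} (2019), 2995--3052.

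\bibitem{hrv} T.~Hausel and F.~Rodriguez-Villegas, Mixed Hodge polynomials of character varieties, \emph{Invent. Math.} \textbf{174} (2008), 555--624.

\bibitem{ls1} T.~Lam and D.~Speyer, Cohomology of cluster varieties I: Locally acyclic case, \emph{Algebra Number Theory} \textbf{16} (2022), 179--230.

\bibitem{ls2} T.~Lam and D.~Speyer, Cohomology of cluster varieties II: Acyclic case, \emph{J. Lond. Math. Soc.} \textbf{108} (2023).

\bibitem{mellit} A.~Mellit, Cell decompositions of character varieties, arXiv:1905.10685.

\bibitem{muller} G.~Muller, Locally acyclic cluster algebras, \emph{Adv. Math.} \textbf{233} (2013), 207--247.

\end{thebibliography}

\end{document}
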